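\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\bbk}{\Bbbk}
\newcommand{\cs}{\mathcal S}
\newcommand{\cf}{\mathcal F}
\newcommand{\zq}{\mathcal Z(\q)}
\newcommand{\qr}{\q^*_{reg}}
\newcommand{\qs}{\q^*_{sing}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 3pt}
\vskip1ex

\title[Maximality of argument shift subalgebras]
{A short proof of the maximality of argument shift subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
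\maketitle

\section*{Introduction}

\noindent
Throughout, $\bbk$ is an algebraically closed field of characteristic zero and
$\q$ is a finite-dimensional Lie algebra over $\bbk$. The bracket of $\q$ extends
to a Poisson bracket on $\cs(\q)=\bbk[\q^*]$, whose centre is denoted by $\zq$.
This note gives a short, self-contained proof of a theorem of Panyushev and
Yakimova on the Poisson-commutative subalgebras that arise from $\zq$ by a shift
of argument.

Fix $\xi\in\q^*$ and expand $f(\eta+t\xi)$ in powers of $t$ for each $f\in\zq$.
The coefficients generate a subalgebra $\cf_\xi\subset\cs(\q)$, which is
Poisson-commutative by a result of Mishchenko and Fomenko \cite{MF}. Tarasov
\cite{T} showed that $\cf_\xi$ is maximal with this property when $\q$ is
semisimple and $\xi$ is regular semisimple. Here is the main case of the general
result \cite[Theorem~3.2]{PY}. The complete statement is Theorem~\ref{main}
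below. We put $b(\q)=(\dim\q+\ind\q)/2$ and write $\qs$ for the set of
non-regular points of $\q^*$.

\begin{thm}[Panyushev--Yakimova]
Let $l=\ind\q$, and assume that
\begin{itemize}
\item[\sf (i)] there are algebraically independent $f_1,\dots,f_l\in\zq$ whose
degrees add up to $b(\q)$;
\item[\sf (ii)] $\codim\qs\ge3$.
\end{itemize}
If $\xi$ is regular, then $\cf_\xi$ is a polynomial algebra in $b(\q)$ variables,
and no larger subalgebra of $\cs(\q)$ is Poisson-commutative.
\end{thm}

The proof in \cite{PY} has three components. The first is Panyushev's extension
\cite{P} of Kostant's regularity criterion. The second is Bolsinov's completeness
criterion \cite{B91}, which is sharpened through a study of pencils of
skew-symmetric forms and then applied to planes of regular elements. Later
treatments derive this component from the Jordan--Kronecker normal form, see
\cite{BZ,B17,PY19}. The third is a theorem of Panyushev, Premet and Yakimova
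\cite{PPY} on algebraically closed subalgebras of a polynomial ring.

We replace the whole second component with one observation (Theorem~\ref{key}).
Consider the linear relations among the differentials of the shifts at a point
$\eta$. Moving the coefficients of a relation by one step gives another
relation. An eigenvector of this operation consists of geometric progressions,
so it is a relation among $\dd f_1,\dots,\dd f_l$ at a single point
$\eta+\lambda\xi$. Hence the differentials of the shifts are dependent exactly on
$\qs+\bbk\xi$, and all that is needed about this set is the obvious bound for its
dimension. In the third component, one use of Euler's identity takes the place of
the analysis of minimal polynomials. For the first, we give the known argument.

No result of the papers cited above is assumed. Besides linear algebra and the
exterior derivative, we use only unique factorisation, the Jacobian criterion
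for algebraic independence, and elementary properties of dimension.

{\sl Notation.}
The differential of $f\in\cs(\q)$ at $\eta\in\q^*$ is $\dd_\eta f\in\q$. Thus a
form $\dd u_1\wedge\dots\wedge\dd u_m$ is a polynomial mapping
$\q^*\to\bigwedge^m\q$, and its degree means the degree of this mapping.
Subalgebras contain $1$. The empty set has infinite codimension.

\section{On the codim--2 property and the Poisson centre}

For $\eta\in\q^*$, put $K_\eta(x,y)=\langle\eta,[x,y]\rangle$. We also view this
skew-symmetric form as the linear map $\q\to\q^*$, $x\mapsto K_\eta(x,\cdot)$,
and denote its kernel by $\q_\eta$. We have
\[
  \{f,g\}(\eta)=K_\eta(\dd_\eta f,\dd_\eta g).
\]
Hence $f\in\zq$ if and only if $\dd_\eta f\in\q_\eta$ for all $\eta$, and $\zq$
is a graded subalgebra.

The index $l=\ind\q$ is the least value of $\dim\q_\eta$. It is attained on a
dense open set $\qr$, whose complement is $\qs$. Following \cite{PY}, we say that
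$\q$ has the {\it codim--$n$ property\/} if $\codim\qs\ge n$. Write
$\dim\q=l+2r$, so that $b(\q)=l+r$. For $\eta\in\qr$ the form $K_\eta$ has rank
$2r$, and so its isotropic subspaces have dimension at most $b(\q)$.

For homogeneous $f_i$, the next statement and its proof are due to Panyushev
\cite[Theorem~1.2]{P}, who builds on Odesskii and Rubtsov \cite{OR}. The two
lemmas used in it are proved in Appendix~\ref{app}.

\begin{prop}\label{centre}
Let $\q$ have the codim--$2$ property, and let $f_1,\dots,f_l\in\zq$ be
algebraically independent with $\sum_i\deg f_i=b(\q)$. Let $\bar f_i$ be the
homogeneous component of $f_i$ of top degree. Then
\begin{itemize}
\item[\sf (i)] $\dd_\eta\bar f_1,\dots,\dd_\eta\bar f_l$ form a basis of
$\q_\eta$ if $\eta\in\qr$, and are linearly dependent if $\eta\in\qs$;
\item[\sf (ii)] $\zq=\bbk[\bar f_1,\dots,\bar f_l]=\bbk[f_1,\dots,f_l]$.
\end{itemize}
\end{prop}

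\begin{proof}
(i) Identify $\bigwedge^{2r}\q^*$ with $\bigwedge^l\q$ by means of a volume
element, and let $\Pi(\eta)\in\bigwedge^l\q$ be the $r$-th exterior power of
$K_\eta$. The mapping $\Pi$ is homogeneous of degree $r$. Writing $K_\eta$ in a
Darboux basis, one sees that $\Pi(\eta)=0$ for $\eta\in\qs$, while $\Pi(\eta)$
spans the line $\bigwedge^l\q_\eta$ for $\eta\in\qr$. The nonzero form
$\dd f_1\wedge\dots\wedge\dd f_l$ also takes its value at $\eta$ in
$\bigwedge^l\q_\eta$. By Lemma~\ref{divide}, it equals $h\Pi$ for a polynomial
$h$. Its degree is at most $\sum_i(\deg f_i-1)=r$, so $h$ is a nonzero constant.
Taking components of degree $r$ gives
$\dd\bar f_1\wedge\dots\wedge\dd\bar f_l=h\Pi$, and (i) follows.

(ii) If $z\in\zq$, then $\dd z\wedge\dd\bar f_1\wedge\dots\wedge\dd\bar f_l=0$
by (i), and Lemma~\ref{euler} gives $z\in\bbk[\bar f_1,\dots,\bar f_l]$. In
particular, a homogeneous $z\in\zq$ is a linear combination of monomials in the
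$\bar f_i$, each of degree $\deg z$. The same combination of monomials in the
$f_i$ differs from $z$ by a central element of lower degree. Induction on the
degree yields the second equality.
\end{proof}

\section{The argument shift method and linear relations}

\subsection{The shifts and their commutativity}
Fix $\xi\in\q^*$. For $f\in\cs(\q)$ of degree $d$, define polynomials $f^j_\xi$ by
\[
   f(\eta+t\xi)=\sum_{j\in\mathbb Z} f^j_\xi(\eta)\,t^j .
\]
They are constant unless $0\le j<d$, and those with $0\le j<d$ are called the
{\it $\xi$-shifts\/} of $f$. By definition, $\cf_\xi$ is generated by the
$\xi$-shifts of all elements of $\zq$. The substitution
$f\mapsto f(\,\cdot+t\xi)$ is an algebra homomorphism, so it is enough to take the
shifts of a set of generators of $\zq$.

Fix also $\eta\in\q^*$, and put $v_j=\dd_\eta f^j_\xi$. Then
\begin{equation}\label{expand}
   \dd_{\eta+t\xi}f=v_0+v_1t+\dots+v_{d-1}t^{d-1}.
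\end{equation}
If $f$ is homogeneous, then so is $f^j_\xi$, and the last coefficient in
\eqref{expand} is $v_{d-1}=\dd_\xi f$. If $f\in\zq$, then the vector
\eqref{expand} is killed by $K_{\eta+t\xi}=K_\eta+tK_\xi$ for all $t$. This gives
the familiar recursion
\begin{equation}\label{chain}
   K_\eta v_j=-K_\xi v_{j-1}\qquad(j\in\mathbb Z).
\end{equation}

\begin{lm}[\cite{MF}]\label{commute}
The algebra $\cf_\xi$ is Poisson-commutative.
\end{lm}

\begin{proof}
Let $v_j$ and $w_k$ be the vectors attached as above to $f,g\in\zq$. Applying
\eqref{chain} in each argument in turn, we get
$K_\eta(v_j,w_k)=-K_\xi(v_{j-1},w_k)=K_\eta(v_{j-1},w_{k+1})$. After $j+1$ such
steps the first argument is $v_{-1}=0$. Hence $\{f^j_\xi,g^k_\xi\}(\eta)=0$.
\end{proof}

\subsection{A criterion for linear independence}
We now come to the key step.

\begin{thm}\label{key}
Let $f_1,\dots,f_l\in\zq$ be homogeneous of degrees $d_1,\dots,d_l$, and suppose
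that $\dd_\xi f_1,\dots,\dd_\xi f_l$ form a basis of $\q_\xi$. For
$\eta\in\q^*$, the vectors
\[
   v_{i,j}=\dd_\eta f^j_{i,\xi}\qquad(1\le i\le l,\ \ 0\le j<d_i)
\]
are linearly dependent if and only if
$\dd_{\eta+\lambda\xi}f_1,\dots,\dd_{\eta+\lambda\xi}f_l$ are linearly dependent
for some $\lambda\in\bbk$.
\end{thm}

\begin{proof}
The ``if'' part follows from \eqref{expand}. For the converse, let $R$ be the
space of all families of scalars $c=(c_{i,j})$, $1\le i\le l$, $0\le j<d_i$, such
that $\sum c_{i,j}v_{i,j}=0$. Applying $K_\eta$ to this relation and using
\eqref{chain}, we find that
\[
   \sum_{i=1}^l\ \sum_{j=0}^{d_i-2}c_{i,j+1}\,v_{i,j}\ \in\ \ker K_\xi=\q_\xi .
\]
The vectors missing from this sum are the $v_{i,d_i-1}=\dd_\xi f_i$, and they
form a basis of $\q_\xi$. Hence there is a unique $c'\in R$ with
\[
    c'_{i,j}=c_{i,j+1}\qquad(1\le i\le l,\ \ 0\le j\le d_i-2),
\]
and $c\mapsto c'$ is a linear operator on $R$. If $R\ne0$, this operator has an
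eigenvector $c$, say with eigenvalue $\lambda$. Then $c_{i,j+1}=\lambda c_{i,j}$,
that is, $c_{i,j}=\lambda^jc_{i,0}$. So the $c_{i,0}$ are not all zero, and by
\eqref{expand},
\[
   \sum_i c_{i,0}\,\dd_{\eta+\lambda\xi}f_i=\sum_{i,j}c_{i,j}v_{i,j}=0 . \qedhere
\]
\end{proof}

\begin{rmk}
What is offered here is the proof; the statement is essentially known. It is a
form of the classical fact, going back to Kronecker, that the coefficients of a
minimal polynomial basis for the kernel of a pencil are linearly independent
\cite[Ch.~XII]{G}. The resulting description \eqref{locus} of the degeneracy
locus also follows from Bolsinov's work, see \cite{B91} and
\cite[Theorem~3]{B17}. An eigenvector argument occurs in
\cite[Appendix~A]{PY} as well, following \cite{B91}. There the operator acts on
$\widetilde L/L$, where $L$ is the sum of the kernels of the regular forms in a
pencil and $\widetilde L$ is its orthogonal space, and three lemmas are needed to
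construct it. Our use of an eigenvector is also akin to the Hautus test in
control theory \cite{H}.
\end{rmk}

\section{Maximal commutative subalgebras of $\cs(\q)$}

We can now prove \cite[Theorem~3.2]{PY} in full. The Lie algebra need not be
algebraic, and the $f_i$ need not be homogeneous.

\begin{thm}\label{main}
Let $f_1,\dots,f_l\in\zq$, where $l=\ind\q$, be algebraically independent with
$\sum_i\deg f_i=b(\q)$, and let $\xi\in\qr$.
\begin{itemize}
\item[\sf (i)] If $\q$ has the codim--$2$ property, then $\cf_\xi$ is generated
by the $\xi$-shifts of $f_1,\dots,f_l$ and is a polynomial algebra of Krull
dimension $b(\q)$.
\item[\sf (ii)] If $\q$ has the codim--$3$ property, then every $g\in\cs(\q)$
with $\{g,\cf_\xi\}=0$ lies in $\cf_\xi$. Thus $\cf_\xi$ is a maximal
Poisson-commutative subalgebra of $\cs(\q)$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{centre}(ii), $\cf_\xi$ is generated by the shifts of the
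$f_i$, and equally by the shifts of the $\bar f_i$. Denote the latter by
$u_1,\dots,u_b$. They are homogeneous, and their number is
$b=\sum_i\deg f_i=b(\q)$. Put $\omega=\dd u_1\wedge\dots\wedge\dd u_b$. By
Proposition~\ref{centre}(i) and Theorem~\ref{key}, $\omega(\eta)=0$ if and only
if the line $\eta+\bbk\xi$ meets $\qs$. In other words,
\begin{equation}\label{locus}
   \{\eta\in\q^*\mid\omega(\eta)=0\}=\qs+\bbk\xi .
\end{equation}
This set is an image of $\qs\times\bbk$, so its codimension is at least
$\codim\qs-1$.

(i) Here \eqref{locus} is a proper subset of $\q^*$. Hence $\omega\ne0$, and
$u_1,\dots,u_b$ are algebraically independent.

(ii) Here \eqref{locus} has codimension at least $2$. In particular, the $u_k$
have positive degree. Let $\{g,\cf_\xi\}=0$ and $\eta\in\qr$. By
Lemma~\ref{commute}, the $b+1$ vectors
$\dd_\eta g,\dd_\eta u_1,\dots,\dd_\eta u_b$ span a $K_\eta$-isotropic subspace,
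so they are linearly dependent. Therefore $\dd g\wedge\omega=0$, and
Lemma~\ref{euler} gives $g\in\bbk[u_1,\dots,u_b]=\cf_\xi$.
\end{proof}

\section{Applications}

A reductive Lie algebra has the codim--$3$ property, and the degrees of its basic
invariants have the required sum, see \cite{K} and \cite[Section~4]{PY}. Thus the
proof above yields Tarasov's theorem, for every regular $\xi$. Other Lie algebras
that satisfy the hypotheses are listed in \cite[Section~4]{PY}. The smallest case
of \cite[Example~4.1]{PY} shows how the argument stops when $\codim\qs=2$.

\begin{ex}
Let $\q$ have a basis $s,x,y$ with $[s,x]=x$, $[s,y]=-y$, $[x,y]=0$. Then $l=1$,
$b(\q)=2$, $f_1=xy$, and $\qs$ is the line $x=y=0$. Let $\xi$ be regular, and put
$\alpha=x(\xi)$, $\beta=y(\xi)$. The shifts are $xy$ and $\beta x+\alpha y$, so
$\omega=(\alpha y-\beta x)\,\dd x\wedge\dd y$ vanishes on the plane
$\qs+\bbk\xi$. The algebra $\cf_\xi$ is polynomial, but it is strictly contained
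in the Poisson-commutative algebra $\bbk[x,y]$.
\end{ex}

\appendix
\section{Two facts on polynomial mappings}\label{app}

\noindent
Let $V$ and $W$ be finite-dimensional vector spaces. The first fact is standard.

\begin{lm}\label{divide}
Let $\omega,\omega'\colon V\to W$ be polynomial mappings with
$\omega'(v)\in\bbk\,\omega(v)$ for generic $v$. If the zero set of $\omega$ has
codimension at least $2$, then $\omega'=h\omega$ for some $h\in\bbk[V]$.
\end{lm}

\begin{proof}
We have $\omega'=h\omega$ for a rational function $h$. Written in lowest terms,
$h$ has a denominator that divides every coordinate of $\omega$. Since $\omega$
vanishes on no hypersurface, this denominator is constant.
\end{proof}

The second fact is a version of \cite[Theorem~1.1]{PPY}, whose prototype is due to
Skryabin \cite{S}. The induction and the treatment of the coefficients $a_i$ are
taken from \cite{PPY}. We end differently, with Euler's identity, a device
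familiar from Chevalley's work on reflection groups \cite{C}.

\begin{lm}\label{euler}
Let $u_1,\dots,u_m\in\bbk[V]$ be homogeneous of positive degrees, and suppose that
the zero set of $\omega=\dd u_1\wedge\dots\wedge\dd u_m$ has codimension at least
$2$. If $g\in\bbk[V]$ and $\dd g\wedge\omega=0$, then $g\in\bbk[u_1,\dots,u_m]$.
\end{lm}

\begin{proof}
Since $\omega$ is homogeneous, each homogeneous component of $g$ satisfies the
same equation. So we may take $g$ homogeneous of degree $e>0$ and use induction
on $e$. The equation means that $\dd g=\sum_i a_i\,\dd u_i$ with
$a_i\in\bbk(V)$. Consequently,
\[
   a_i\,\omega=\dd u_1\wedge\dots\wedge\dd u_{i-1}\wedge\dd g\wedge
   \dd u_{i+1}\wedge\dots\wedge\dd u_m .
\]
By Lemma~\ref{divide}, $a_i$ is a polynomial, either zero or homogeneous of
degree $e-\deg u_i<e$. The right-hand side and $\omega$ are closed forms, so
$\dd a_i\wedge\omega=0$. By induction, $a_i\in\bbk[u_1,\dots,u_m]$. Finally,
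evaluating $\dd g=\sum_i a_i\,\dd u_i$ on the Euler vector field gives
\[
   e\,g=\sum_i(\deg u_i)\,a_iu_i\ \in\ \bbk[u_1,\dots,u_m]. \qedhere
\]
\end{proof}

\end{document}
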